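\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Convergence of isometries, by Euclidean averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C23; Secondary: 22C05}

\begin{abstract}
A short, self-contained proof is given of Harvey's theorem that equivariant Gromov--Hausdorff convergence of compact Lie groups of isometries can be demonstrated by homomorphisms. The limit group is embedded in a Euclidean space, and the approximations are averaged there. One application of Taylor's formula takes the place of both the center of mass construction and the Grove--Karcher--Ruh theorem. Only the limit group needs to be compact Lie.
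\end{abstract}

\maketitle

\section{Introduction}

When isometric group actions converge in the equivariant Gromov--Hausdorff topology, the groups are compared by functions with no prescribed regularity.
Harvey \cite{harvey} showed that, for compact Lie groups of bounded dimension, the functions into the limit group can be taken to be Lie homomorphisms.
The purpose of this article is to give an elementary proof of that result, in the following form.

\begin{mainthm}
Let $(X_i,p_i,G_i)\to(X,p,G)$ in the equivariant pointed Gromov--Hausdorff topology, where $G$ is a compact Lie group.
For large $i$, the functions from $G_i$ to $G$ which demonstrate the convergence have as their domain a compact open subgroup $H_i\subset G_i$, and they can be replaced by continuous homomorphisms $H_i\to G$.
If the $G_i$ are Lie groups, these are homomorphisms of Lie groups.
\end{mainthm}

The domain $H_i$ is the one prescribed by the definition of the topology, and it is never shrunk.
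For large $i$ it is all of $G_i$ if the orbits $G_ip_i$ have uniformly bounded diameter, or if the $G_i$ are connected.
In \cite{harvey} the functions are taken to be defined on all of $G_i$ from the outset, so the theorem there is the case $H_i=G_i$.
Example \ref{e:domain} shows that the homomorphisms cannot in general be defined beyond $H_i$.

Harvey's proof has two stages.
First the functions are made continuous, using nets and the Grove--Petersen center of mass \cite{gp}; this is where the dimension bound enters.
Then the theorem of Grove, Karcher and Ruh \cite{gkr1,gkr2} on almost homomorphisms is quoted.
For compact spaces, Alattar \cite{alattar} simplified the first stage by using a Euclidean neighborhood retraction onto $G$.
Earlier, independent work of Mazur, Rong and Wang \cite{mrw} also rests on a theorem about almost homomorphisms; see the accounts in \cite{nsz,pan}.
It is already recorded in \cite{nsz} that, for bounded orbits, no dimension bound is needed.

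In these arguments the difficulty lies in the theorem on almost homomorphisms.
Its proofs for a general compact Lie group use Riemannian centers of mass, or estimates for the exponential map and the Baker--Campbell--Hausdorff formula \cite{gkr1,gkr2,agg,zung,chirvasitu}.
Here the first stage is dropped, since a step function is regular enough, and the second is proved in full from one observation: \emph{the division map of $G$ commutes with Euclidean averages up to second order}.
No Lie algebra, invariant metric or linear representation of $G$ appears.

Several of the ingredients are old.
Iterated averaging of $\psi(gt)\psi(t)^{-1}$ is the idea of Grove, Karcher and Ruh.
Linear averaging is familiar for groups of operators \cite{hk,kazhdan,trentinaglia}, and in the unitary case it can be followed by a polar decomposition \cite{bot}.
The retraction used below plays the part of that decomposition, and is of the kind used for smoothing in \cite{alattar}.
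Measurable almost homomorphisms have also been used before, for instance in \cite{jt}.
The contribution of this article is the arrangement in Lemma \ref{l:average}, in which a single estimate does all the work.

\section{Equivariant approximations}

All metric spaces are proper, and groups of isometries carry the topology of uniform convergence on bounded sets.
For a closed group $G$ of isometries of a pointed space $(X,p)$, write $G(r)=\{a\in G \mid \dist(ap,p)<r\}$.
The following definition is due to Fukaya and Yamaguchi \cite{fukaya,fy}.

\begin{definition}\label{d:approx}
An \emph{$\epsilon$--approximation} from $(X,p,G)$ to $(Y,q,\Lambda)$ consists of functions
\[
f\colon B(p,1/\epsilon)\to Y,\quad
\phi\colon G(1/\epsilon)\to\Lambda(1/\epsilon),\quad
\psi\colon \Lambda(1/\epsilon)\to G(1/\epsilon)
\]
which satisfy the following wherever the expressions are defined:
\begin{enumerate}
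\item $f(p)=q$;
\item each point of $B(q,1/\epsilon)$ is at distance less than $\epsilon$ from the image of $f$;
\item $|\dist(f(x),f(y))-\dist(x,y)|<\epsilon$;
\item $\dist(f(ax),\phi(a)f(x))<\epsilon$;
\item $\dist(f(\psi(h)x),hf(x))<\epsilon$.
\end{enumerate}
The triples $(X_i,p_i,G_i)$ \emph{converge} to $(X,p,G)$ if there are $\epsilon_i$--approximations in both directions, with $\epsilon_i\to0$.
\end{definition}

Fix such a sequence, with $G$ compact, and $\epsilon_i$--approximations $(f_i,\phi_i,\psi_i)$ from $(X,p,G)$ to $(X_i,p_i,G_i)$.
Put $D=\diam(Gp)$, and let $H_i=G_i(1/\epsilon_i)$ be the domain of $\psi_i$.
Throughout, $i$ is assumed to be large.

By (1), (3) and (5), each element of $H_i$ moves $p_i$ by less than $D+2\epsilon_i$.
A product of two elements therefore moves $p_i$ by less than $2D+4\epsilon_i<1/\epsilon_i$.
So the open symmetric set $H_i$ is a subgroup.
An open subgroup is closed, and hence $H_i$ is compact by the Arzel\`a--Ascoli theorem.

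Functions $\rho_i\colon H_i\to G$ \emph{demonstrate the convergence} as soon as, for every $r$,
\begin{equation}\label{e:goal}
\sup_{h\in H_i,\ x\in B(p,r)}\dist\bigl(f_i(\rho_i(h)x),\,hf_i(x)\bigr)\longrightarrow0 .
\end{equation}

For completeness, here is the routine check that such $\rho_i$ fit Definition \ref{d:approx} in both directions.
Fix $r>D+1$, so that $G(r)=G$ and $G_i(r)=H_i$.
Assume that $B(p,r)$ is dense in the closed $r$--ball.
This excludes only countably many $r$, each being the infimum of $\dist(p,\cdot)$ on a member of a countable base.
Choose $f_i'\colon B(p_i,r)\to B(p,r+2\epsilon_i)$ with $f_i'(p_i)=p$ and $f_if_i'$ within $\epsilon_i$ of the identity.
Then $f_i'f_i$ is within $2\epsilon_i$ of the identity on $B(p,r-2\epsilon_i)$.
Consider the triples $(f_i|_{B(p,r)},\phi_i,\rho_i)$ and $(f_i',\rho_i,\phi_i)$.
Their errors in (2) tend to $0$, because $B(p,r\pm2\epsilon_i)\to B(p,r)$ in Hausdorff distance.
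So do their errors in (3)--(5); for the second triple, apply $f_i$ to the points being compared.
Both are thus eventually $1/r$--approximations, and one lets $r\to\infty$ slowly with $i$.

\section{Averaging approximations to obtain homomorphisms}

A continuous homomorphism between Lie groups is smooth, so the Main Theorem amounts to the following statement.

\begin{theorem}\label{t:main}
If $G$ is a compact Lie group, then for large $i$ there are continuous homomorphisms $\rho_i\colon H_i\to G$ satisfying \eqref{e:goal}.
\end{theorem}

The one estimate needed is derived first.
Embed the compact manifold $G$ smoothly in some $\R^N$, in any way, and let $\pi\colon U\to G$ be the smooth retraction of a tubular neighborhood.
Products and inverses will be taken in $G$, while differences, norms and integrals will be taken in $\R^N$.
Division in $G$ extends to the smooth map
\[
Q\colon U\times U\to\R^N,\qquad Q(u,v)=\pi(u)\pi(v)^{-1}.
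\]

Choose $\delta_0>0$ so that the closed $\delta_0$--neighborhood of $G$ lies in $U$.
By Taylor's formula and compactness, there is a $C$ such that, for all $a,b\in G$ and $\delta\le\delta_0$, the map $Q$ is within $C\delta^2/2$ of an affine map on the convex set $\bar B(a,\delta)\times\bar B(b,\delta)$.
Affine maps commute with averages.
Hence, for measurable maps $u,v$ from a probability space into $\bar B(a,\delta)$ and $\bar B(b,\delta)$ respectively,
\begin{equation}\label{e:taylor}
\Bigl|\,Q\Bigl(\int u,\int v\Bigr)-\int Q(u,v)\Bigr|\le C\delta^2 .
\end{equation}
Decrease $\delta_0$ so that $4C\delta_0\le1$.

Define the \emph{defect} of a function $\psi$ from a group $H$ to $G$ by
\[
\Delta(\psi)=\sup_{g,h\in H}\bigl|\psi(gh)\psi(h)^{-1}-\psi(g)\bigr| .
\]
It vanishes exactly when $\psi$ is a homomorphism.

\begin{lemma}\label{l:average}
Let $H$ be a compact group, and let $\psi\colon H\to G$ be a Borel function with defect $\delta\le\delta_0$.
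Then there is a continuous homomorphism $\rho\colon H\to G$ with $|\rho-\psi|\le4\delta$.
\end{lemma}

\begin{proof}
Using the Haar probability measure on $H$, set
\[
c_g(t)=\psi(gt)\psi(t)^{-1},\qquad m(g)=\int_H c_g(t)\,dt,\qquad \psi'=\pi\circ m .
\]
The values of $c_g$ lie in $\bar B(\psi(g),\delta)$.
So does $m(g)$, and therefore $\psi'$ is defined.
It is also continuous: $Q$ is Lipschitz on $G\times G$, so $|m(g)-m(g')|$ is at most a constant times $\int|\psi(gt)-\psi(g't)|\,dt$, and translation is continuous in $L^1$.

Since $c_{gh}(t)\,c_h(t)^{-1}=c_g(ht)$, invariance of the measure gives $\int Q(c_{gh},c_h)=m(g)$.
Thus \eqref{e:taylor}, with $u=c_{gh}$ and $v=c_h$, reads
\[
\bigl|\psi'(gh)\psi'(h)^{-1}-m(g)\bigr|\le C\delta^2 .
\]
As $c_e\equiv e$, we have $\psi'(e)=e$, and the case $h=e$ says that $|\psi'(g)-m(g)|\le C\delta^2$.
It follows that
\[
\Delta(\psi')\le2C\delta^2\le\delta/2
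\qquad\text{and}\qquad
|\psi'-\psi|\le\delta+C\delta^2\le2\delta .
\]

Now repeat the construction.
The continuous maps $\psi',\psi'',\dots$ converge uniformly to a map $\rho$ of defect zero, and $|\rho-\psi|\le2\delta(1+\frac12+\frac14+\cdots)=4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For any sequences $a_i,b_i\in G$,
\begin{equation}\label{e:uniform}
|a_i-b_i|\to0\iff \dist(a_ix,b_ix)\to0\text{ uniformly on bounded sets.}
\end{equation}
Indeed, by compactness it is enough to treat the case $a_i\to a$, $b_i\to b$, in which each side says that $a=b$.

Partition the compact group $H_i$ into finitely many Borel sets, so small that any two elements of the same piece are $\epsilon_i$--close on the bounded image of $f_i$.
On each piece, replace $\psi_i$ by its value at one point of that piece.
Now $\psi_i$ is Borel, and it satisfies (5) with error $2\epsilon_i$.

Fix $r$, and take $i$ so large that $f_i$ is defined on $G\cdot B(p,r)$.
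Let $g,h\in H_i$ and $x\in B(p,r)$, and put $z=\psi_i(h)^{-1}x$.
In the list
\[
f_i(\psi_i(gh)z),\qquad ghf_i(z),\qquad gf_i(x),\qquad f_i(\psi_i(g)x),
\]
consecutive points are within $2\epsilon_i$ of each other.
By (3),
\[
\dist\bigl(\psi_i(gh)\psi_i(h)^{-1}x,\ \psi_i(g)x\bigr)<7\epsilon_i ,
\]
and so $\Delta(\psi_i)\to0$ by \eqref{e:uniform}.

For large $i$, Lemma \ref{l:average} provides continuous homomorphisms $\rho_i\colon H_i\to G$ with $\sup|\rho_i-\psi_i|\to0$.
The $\psi_i$ satisfy \eqref{e:goal}, so by \eqref{e:uniform} and (3) the $\rho_i$ do too.
\end{proof}

\section{Obstructions}

Two examples mark the limits of the theorem.
The first shows that $H_i$ cannot always be replaced by $G_i$, even when all the groups are finite.

\begin{example}\label{e:domain}
Let $G_i=\Z/4$ act by translation on $X_i=\Z/4$, with $p_i=0$, $\dist(x,x+2)=1$ and $\dist(x,x\pm1)=i$.
The limit is a pair of points exchanged by $G=\Z/2$.
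Any sufficiently accurate approximation sends $2\in G_i$ to the non-trivial element of $G$, but every homomorphism $\Z/4\to\Z/2$ kills $2$.
Here $H_i=\{0,2\}$.
\end{example}

The second shows that the limit group must be assumed to be Lie.

\begin{example}
Let $G$ be the group of $2$--adic integers, acting on itself with the $2$--adic metric.
This action is the limit of the actions of the quotients $\Z/2^i$ on themselves.
Since $G$ is torsion-free, every homomorphism $\Z/2^i\to G$ is trivial.
\end{example}

\end{document}
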